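# The local Gross–Prasad conjecture for general spin groups over ℝ and ℂ

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the archimedean local Gross–Prasad conjecture for GSpin(V)×GSpin(W), in every odd codimension, for all generic parameters and all central characters. When the central character is a square, a twist by a character of the spinor norm reduces the problem to special orthogonal groups. In the remaining case we twist by the spin representation instead. We show that the resulting translation functor preserves the Gross–Prasad multiplicity of every irreducible representation, including at singular infinitesimal character.

## 1. Introduction

Let $F=\mathbb R$ or $\mathbb C$. Consider nondegenerate quadratic spaces
$$V=W\perp Fu_0\perp(X\oplus X^*),$$
where $X$ and $X^*$ are isotropic, with dual bases $u_1,\dots,u_r$ and $u_{-1},\dots,u_{-r}$. The group $\mathrm{GSpin}(V)$ is a central extension of $\mathrm{SO}(V)$ by $\mathrm{GL}_1$. Its spinor norm $\mathrm{Nm}$ restricts to $c\mapsto c^2$ on $\mathrm{GL}_1$.

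Let $N$ be the unipotent radical of the stabilizer of the flag $\langle u_r\rangle\subset\langle u_r,u_{r-1}\rangle\subset\dots\subset X$. Put
$$G=\mathrm{GSpin}(V)\times \mathrm{GSpin}(W),\qquad H=\mathrm{GSpin}(W)\ltimes N\subset G,$$
with $\mathrm{GSpin}(W)$ embedded diagonally. A nontrivial additive character $\psi$ defines the character $\xi(hn)=\psi\big(\sum_{i=0}^{r-1}(u_{-i-1},nu_i)\big)$ of $H(F)$.

All group representations below are Casselman–Wallach representations. For an irreducible representation $\Pi=\pi\boxtimes\sigma$ of $G(F)$, put
$$m(\Pi)=\dim\mathrm{Hom}_{H(F)}(\Pi,\xi).$$
Let $\omega_\pi,\omega_\sigma$ be the characters by which $F^\times$ acts. We always assume $\omega_\pi\omega_\sigma=1$, since otherwise $m(\Pi)=0$. Call $\Pi$ *even* if $\omega_\pi(-1)=1$, and *odd* otherwise.

The conjecture of Gross and Prasad [GP1, GP2], extended to GSpin, says that each generic Vogan packet has exactly one member with $m\neq0$, and that root numbers identify it.

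### Previous results

- For special orthogonal groups over ℝ and ℂ, the conjecture is a theorem of Luo [Lu], Chen–Luo [CL] and Chen [Ch].
- If $\Pi$ is even, then $\omega_\pi=\omega^2$ for some character $\omega$. Twisting $\pi$ and $\sigma$ by $\omega^{\mp1}\circ\mathrm{Nm}$ gives representations of special orthogonal groups with the same multiplicity. This square-root twist is the basic device of Emory's work on the global conjecture [Em]. It is unavailable when $\Pi$ is odd.
- In the odd case, the best general result was $m(\Pi)\le1$. It is due to Emory–Kim–Maiti [EKM] for $r=0$ and to Yan [Ya] for all $r$. Both papers describe it as the first step towards the conjecture for GSpin.
- There are results in low dimension, for example [Tu, Pr, Lo, PT]. For $(\dim V,\dim W)=(5,4)$, Loeffler and Zerbes state the conjecture as [LZ, Conjecture 2.1.1] and record it as known for square central characters.

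### New results

The notation in the first theorem is explained in §2.

**Theorem A.** *Let $\phi=(\phi_V,\phi_W)$ be a generic L-parameter of $G$ whose two similitude characters are mutually inverse.*

1. *If $F=\mathbb R$, then $m(\Pi(\phi,\eta))=1$ when $\eta$ is the root number character $\chi_\phi$, and $m(\Pi(\phi,\eta))=0$ for every other $\eta$.*
2. *If $F=\mathbb C$, the unique member of the packet has multiplicity $1$.*

The odd case is new. It follows from a statement about all irreducible representations.

Let $\mathfrak g$ be the complex Lie algebra $\mathfrak{so}(V)\oplus\mathfrak{so}(W)$. If $F=\mathbb C$, it acts as the holomorphic factor of the complexified real Lie algebra. Choose a Cartan subalgebra, and write the nonzero weights of $V$ and $W$ as $\pm e_1,\dots,\pm e_n$ and $\pm e'_1,\dots,\pm e'_{n'}$. This gives *coordinates* $\Lambda=(\lambda_1,\dots,\lambda_n;\nu_1,\dots,\nu_{n'})$ for infinitesimal characters. The sign of each $e_i$ and $e'_j$ may be chosen freely.

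Put $\mu=(\frac12,\dots,\frac12)$. Let $E$ be the irreducible $\mathfrak g$-module with highest weight $\mu$. It is the product of a spin and a half-spin representation. Extend it to the algebraic representation of $G$ on which $(c,c')\in\mathrm{GL}_1^2$ acts by $c/c'$. Then twist by $|\mathrm{Nm}(g)|^{-1/2}|\mathrm{Nm}(g')|^{1/2}$, where $|\cdot|$ is the usual absolute value. This last character is trivial on $H(F)$.

Write $\mathrm{pr}_\Lambda$ for the projection to generalized infinitesimal character $\Lambda$.

**Theorem B.** *Let $\Pi$ be irreducible. Choose coordinates in which its infinitesimal character $\Lambda$ has $\mathrm{Re}\,\lambda_i\ge0$ and $\mathrm{Re}\,\nu_j\ge0$. There is an irreducible $\Pi_0$ with infinitesimal character $\Lambda+\mu$ such that $\Pi\cong\mathrm{pr}_\Lambda(\Pi_0\otimes E^\vee)$. For every such $\Pi_0$,*
$$m(\Pi)=m(\Pi_0).$$

The existence of $\Pi_0$ is the classical translation principle; the equality is new. Since $\Pi$ and $\Pi_0$ have opposite parity, every multiplicity for GSpin equals a specified multiplicity for SO.

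**Corollary C.** *Let $F=\mathbb R$ and $r=0$. Let $\Pi$ be square-integrable modulo $\mathbb R^\times\times\mathbb R^\times$. Emory's local period*
$$\alpha_\Pi(v,v^\vee)=\int_{\mathbb R^\times\backslash H(\mathbb R)}\langle hv,v^\vee\rangle\,dh$$
*is nonzero if and only if $\Pi$ is the member of its packet labelled by $\chi_\phi$.*

We prove nothing about $p$-adic fields.

### Method and credit

The scalars act on the spin representation by $c$, while $\mathrm{Nm}(c)=c^2$. So the spin representation is a vector-valued square root of the spinor norm, and it can take the place of Emory's character twist. The work lies in showing that an invariant functional survives projection to one infinitesimal character.

Translation of symmetry breaking operators was studied by Frahm–Ørsted [FØ], who constructed operators for spinors, by Harris–Kobayashi–Speh [HKS], and by Kobayashi [Kob]. Kobayashi's stability theorem also rests on a universal scalar identity. It treats $r=0$, fixes $\sigma$, and moves a nonsingular $\lambda$ by integer vectors, so it cannot change parity. Here both representations move, by half-integers, and singular infinitesimal characters and all $r$ are allowed.

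## 2. Parameters and root numbers

In this section $F=\mathbb R$.

### 2.1. Vogan packets

A parameter $\phi$ of $\mathrm{GSpin}(V)$ gives a representation $M$ of the Weil group, of dimension $2\lfloor\dim V/2\rfloor$. It preserves a bilinear form up to a similitude character. The form is symplectic if $\dim V$ is odd, and symmetric if $\dim V$ is even. If $\dim V\le1$, the parameter is just its similitude character.

Let $\widehat G^1$ be $\mathrm{Sp}(M)$ or $\mathrm{SO}(M)$ accordingly. Let $S_\phi$ be the centralizer of $\phi$ in $\widehat G^1$, and put $A_\phi=\pi_0(S_\phi)$. Whittaker data for GSpin and SO are the same; we use those of [GP2, (6.3)]. The local Langlands correspondence gives a bijection
$$\widehat{A_\phi}\longrightarrow\bigsqcup_{V'}\Pi_\phi(\mathrm{GSpin}(V')),\qquad \eta\mapsto\pi(\phi,\eta),$$
where $V'$ runs over spaces with the dimension and discriminant of $V$.

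This is the parametrization by strong real forms [ABV, Theorem 1.18 and Chapter 10]. Indeed, each pure inner form of $\mathrm{SO}(V)$ lifts to a strong real form of $\mathrm{GSpin}(V)$, uniquely up to conjugation by $\mathrm{GL}_1$. These are the strong forms attached to the double cover $\widehat G^1\times\mathbb C^\times$ of the dual group. The preimage of the centralizer of $\phi$ in this cover is $S_\phi\times\mathbb C^\times$.

We use its standard properties:

- $\mathbb R^\times$ acts on $\pi(\phi,\eta)$ by the similitude character.
- $\pi(\phi\otimes|\cdot|^t,\eta)=\pi(\phi,\eta)\otimes|\mathrm{Nm}|^t$.
- For trivial similitude character, this is Vogan's parametrization for special orthogonal groups [Vo2, Theorem 6.3].

A parameter is *generic* if its packet has a generic member.

For $\phi=(\phi_V,\phi_W)$, put $A_\phi=A_{\phi_V}\times A_{\phi_W}$ and $\Pi(\phi,\eta)=\pi(\phi_V,\eta_V)\boxtimes\pi(\phi_W,\eta_W)$. This is a representation attached to a pair $(V',W')$. Its multiplicity is defined as in §1 if $V'\cong W'\perp W^\perp$, and is $0$ by convention otherwise.

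### 2.2. The distinguished character

One of $\phi_V,\phi_W$ gives a symplectic space $M$, with similitude character $\omega$. The other gives an even-dimensional orthogonal space $L$, with similitude character $\omega^{-1}$. For any such pair, $M\otimes L$ is symplectic. Put
$$\varepsilon^*(M,L)=\varepsilon(\tfrac12,M\otimes L,\psi)\,\det L(-1)^{\dim M/2}.$$
This does not depend on $\psi$. Every element of $A_\phi$ is represented by a pair of involutions $s$ of $M$ and $s'$ of $L$. Let $M^s$ and $L^{s'}$ be their $(-1)$-eigenspaces, and define
$$\chi_\phi(s,s')=\varepsilon^*(M^s,L)\,\varepsilon^*(M,L^{s'}).$$
For $\omega=1$ this is the character of [GP1, §10]. The main external input is the following.

**Theorem 2.1** ([Lu, CL, Ch]). *Theorem A holds, over ℝ and over ℂ, when both similitude characters are trivial.*

For $a\ge0$, let $D_a$ be the Weil group representation induced from the character $(z/|z|)^a$ of $\mathbb C^\times$. It has a symplectic form with similitude $\mathrm{sgn}^{a+1}=\det D_a$, and a symmetric form with similitude $\mathrm{sgn}^a$. Call a representation with a form *hyperbolic* if it is the sum of two isotropic subrepresentations.

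**Lemma 2.2.**

1. *$\varepsilon^*$ is multiplicative for orthogonal sums in each variable.*
2. *$\varepsilon^*(M,L)=1$ if $M$ or $L$ is hyperbolic.*
3. *If $a+b$ is odd, then $\varepsilon^*(D_a,D_b)$ is $-1$ for $a>b$ and $1$ for $a<b$.*

*Proof.* Part 1 is clear. For part 2, use $\varepsilon(\frac12,Q\oplus Q^\vee,\psi)=\det Q(-1)$. If $M=P\oplus P^\vee\omega$, the root number is $\det(P\otimes L)(-1)=\det L(-1)^{\dim P}$. If $L=P\oplus P^\vee\omega^{-1}$, it is
$$\det M(-1)^{\dim P}=\omega(-1)^{\dim P\dim M/2}=\det L(-1)^{\dim M/2}.$$
In both cases it cancels the second factor of $\varepsilon^*$.

For part 3, take $\psi(x)=e^{2\pi ix}$, so that $\varepsilon(\frac12,D_a,\psi)=i^{a+1}$. Since $D_a\otimes D_b=D_{a+b}\oplus D_{|a-b|}$, we get $\varepsilon^*(D_a,D_b)=(-1)^{\max(a,b)+b}$. ∎

A semisimple representation with a form is an orthogonal sum of nondegenerate irreducibles and a hyperbolic representation.

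Suppose $\omega=\mathrm{sgn}$. The nondegenerate irreducibles are then the $D_a$ with $a>0$ even in the symplectic case, and the $D_b$ with $b$ odd in the orthogonal case. List those occurring in $M$ and $L$, with multiplicity, as $D_{a_i}$ and $D_{b_j}$. The centralizer is a product of connected groups and one orthogonal group for each distinct $a_i$ or $b_j$. Thus $A_\phi$ has an $\mathbb F_2$-basis of elements $s_a,s_b$, each acting by $-1$ on one summand. Lemma 2.2 shows that $\chi_\phi$ is a well-defined character, given by
$$\chi_\phi(s_a)=(-1)^{\#\{j\,:\,b_j<a\}},\qquad \chi_\phi(s_b)=(-1)^{\#\{i\,:\,a_i>b\}}.$$

## 3. Symmetric polynomials

Sections 3–5 are algebraic. All spaces are complex, and the coordinates are arbitrary.

Let $\Omega$ be the Weyl group of $\mathfrak g$, and let $\Omega_\Lambda$ denote the stabilizer of $\Lambda$. Then $\Omega_\mu=S_n\times S_{n'}$. The weights of $E$ form the orbit $\Omega\mu$, and each has multiplicity one. Put
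$$A=\mathbb C[\lambda,\nu]^\Omega=Z(\mathfrak g),\qquad B=\mathbb C[\lambda,\nu]^{\Omega_\mu},\qquad k(\Lambda)=|\Omega_\Lambda\,\mu|.$$
For $z\in A$, define $z^\mu\in B$ by $z^\mu(\Lambda)=z(\Lambda+\mu)$. For $f\in B$, put
$$\partial f(\Lambda)=\sum_{w\in\Omega/\Omega_\mu}\frac{f(w^{-1}\Lambda)}{\delta(w^{-1}\Lambda)},\qquad\text{where}\quad \delta(\Lambda)=\prod_{\langle\mu,\alpha^\vee\rangle=1}\langle\Lambda,\alpha^\vee\rangle .$$
Let $\mathfrak m_\Lambda\subset A$ be the maximal ideal of $\Lambda$.

**Lemma 3.1.**

1. *The elements $z^\mu$ span $B$ over $A$.*
2. *For $\mu'\in\Omega\mu$, we have $\Lambda+\mu'\in\Omega(\Lambda+\mu)$ if and only if $\mu'\in\Omega_\Lambda\mu$.*
3. *$B$ is free over $A$, and $(f,g)\mapsto\partial(fg)$ is a perfect $A$-valued pairing.*
4. *The local factor $B_\Lambda$ of $B/\mathfrak m_\Lambda B$ at the point $\Lambda$ has dimension $k(\Lambda)$.*

*Proof.* (1) The span is a subalgebra. Let $p_l=\sum_i\lambda_i^l$. Then $p_{2l}\in A$, and $p_{2l}^\mu-p_{2l}$ equals $l\,p_{2l-1}$ plus a combination of lower power sums. By induction the span contains every $p_l$. The same holds for $\nu$, and these power sums generate $B$.

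(2) Suppose $\Lambda+w\mu\in\Omega(\Lambda+\mu)$. By (1), each element of $B$ takes the same value at $w^{-1}\Lambda$ and at $\Lambda$. So $w^{-1}\Lambda\in\Omega_\mu\Lambda$, that is, $w\in\Omega_\Lambda\Omega_\mu$. The converse is clear.

(3) Both groups are reflection groups, so $A\subset B$ is a finite free extension of polynomial rings. The Jacobian of a reflection quotient is the product of the positive coroots. By the chain rule, the Jacobian of $\mathrm{Spec}\,B\to\mathrm{Spec}\,A$ is a nonzero constant times $\delta$. Hence the inverse different is $\delta^{-1}B$. This is the assertion, since $\partial f=\mathrm{Tr}(f/\delta)$.

(4) At $\Lambda$, the quotient maps by $\Omega$ and by $\Omega_\mu$ have local degrees $|\Omega_\Lambda|$ and $|\Omega_\Lambda\cap\Omega_\mu|$. The dimension of $B_\Lambda$ is their ratio. ∎

## 4. Tensoring a functional with spinors

Let $\mathfrak h=\mathfrak{so}(W)\ltimes\mathfrak n\subset\mathfrak g$, and put
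$$b(\Lambda)=\prod_{i,j}\left(\lambda_i+\nu_j+\tfrac12\right).$$
Let $\Pi$ be any $\mathfrak g$-module with infinitesimal character $\Lambda$. By Kostant's theorem [Ko1], $\Pi\otimes E$ is killed by an ideal of finite codimension in $Z(\mathfrak g)$, supported at the points $\Lambda+\mu'$ with $\mu'\in\Omega\mu$. Put
$$\Pi^+=\mathrm{pr}_{\Lambda+\mu}(\Pi\otimes E).$$

**Proposition 4.1.** *There is an $\mathfrak h$-invariant functional $\theta$ on $E$ with the following property. Suppose $b(\Lambda)\ne0$ and $0\neq\ell\in\mathrm{Hom}_{\mathfrak h}(\Pi,d\xi)$. Let $\ell^+=(\ell\otimes\theta)|_{\Pi^+}$. Then*
$$\dim\{\ell^+\circ z: z\in Z(\mathfrak g)\}\ \ge\ k(\Lambda).$$
*In particular $\ell^+\ne0$.*

We prove this here for $r=0$, and in §5 for general $r$.

Let $r=0$. By the classical branching rule, $E$ has an $\mathfrak h$-fixed vector $v_E$. Give all finite-dimensional modules inner products invariant under compatible compact forms of $\mathfrak h\subset\mathfrak g$. Take $\|v_E\|=1$ and $\theta=\langle\,\cdot\,,v_E\rangle$.

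**Step 1: a universal identity.** The centralizer of $\mathfrak{so}(W)$ in $U(\mathfrak{so}(V))$ is generated by $Z(\mathfrak{so}(V))$ and $Z(\mathfrak{so}(W))$. This is a theorem of Cooper and Knop; see [Kn, Theorem 10.1].

By Poincaré–Birkhoff–Witt, $U(\mathfrak g)=U(\mathfrak{so}(V))\oplus\mathfrak hU(\mathfrak g)$ as $\mathrm{ad}\,\mathfrak h$-modules. For $P\in U(\mathfrak{so}(W))$ we have $P\otimes1\equiv1\otimes P^t$ modulo $\mathfrak hU(\mathfrak g)$, where $t$ is the principal antiautomorphism. Consequently
$$U(\mathfrak g)^{\mathfrak h}\subset Z(\mathfrak g)+\mathfrak hU(\mathfrak g).$$

For $z\in Z(\mathfrak g)$, write the image of its coproduct in $U(\mathfrak g)\otimes\mathrm{End}\,E$ as $\sum P_i\otimes T_i$. The element $\sum\theta(T_iv_E)P_i$ commutes with $\mathfrak h$. So it is congruent to some $R(z)\in A$ modulo $\mathfrak hU(\mathfrak g)$. For every $\Pi$ with infinitesimal character $\Lambda$, every invariant $\ell$ and every $v\in\Pi$, we obtain
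$$(\ell\otimes\theta)\big(z(v\otimes v_E)\big)=R(z)(\Lambda)\,\ell(v).\tag{4.1}$$

**Step 2: computing $R$.** We claim that there is a constant $\gamma\ne0$ with
$$R(z)=\gamma\,\partial(b\,z^\mu)\qquad\text{for all } z\in A.\tag{4.2}$$

Let $\mathcal C$ be the Zariski dense set of $\Lambda$ satisfying
$$\lambda_i\in\tfrac12+\mathbb Z,\qquad\nu_j\in\mathbb Z,\qquad \lambda_1>\nu_1>\lambda_2>\nu_2>\dots>0 .$$
For $\Lambda\in\mathcal C$, let $F_\Lambda$ be the irreducible finite-dimensional module with infinitesimal character $\Lambda$. By the branching rule it has an $\mathfrak h$-fixed unit vector $v_\Lambda$.

Since $E$ is minuscule, $F_\Lambda\otimes E=\bigoplus_{\mu'\in\Omega\mu}F_{\Lambda+\mu'}$, where terms with singular $\Lambda+\mu'$ are zero. Let $c_{\mu'}(\Lambda)\in[0,1]$ be the squared norm of the component of $v_\Lambda\otimes v_E$ in $F_{\Lambda+\mu'}$. That component is $\mathfrak h$-fixed. Applying (4.1) with $\ell=\langle\,\cdot\,,v_\Lambda\rangle$ gives
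$$R(z)(\Lambda)=\sum_{w\in\Omega/\Omega_\mu}c_{w\mu}(\Lambda)\,z^\mu(w^{-1}\Lambda).$$

By Lemma 3.1(1), any $f\in B$ can be written as $\sum a_iz_i^\mu$ with $a_i,z_i\in A$. Put $\rho(f)=\sum a_iR(z_i)$. On $\mathcal C$ this equals $\sum_wc_{w\mu}(\Lambda)f(w^{-1}\Lambda)$. So $\rho:B\to A$ is well defined and $A$-linear.

By Lemma 3.1(3), $\rho(f)=\partial(\beta f)$ for some $\beta\in B$. We have $\beta\neq0$ because $\rho(1)=1$. For $\Lambda\in\mathcal C$, the points $w^{-1}\Lambda$ lie in distinct $\Omega_\mu$-orbits, and $B$ separates these orbits. Therefore
$$c_{w\mu}(\Lambda)=(\beta/\delta)(w^{-1}\Lambda).\tag{4.3}$$

In particular $|\beta|\le|\delta|$ on $\mathcal C$. The set $\mathcal C$ is stable under adding integer vectors that satisfy its chain of inequalities, and those vectors are Zariski dense. Hence $\deg\beta\le\deg\delta$. A factor of type $B_l$ contributes $l(l+1)/2$ to $\deg\delta$, and a factor of type $D_l$ contributes $l(l-1)/2$. Our $\mathfrak g$ has type $B_n\times D_n$ or $D_n\times B_{n-1}$. In both cases
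$$\deg\beta\le\deg\delta=nn'=\deg b .$$
If $n'=0$, this proves (4.2).

Suppose $n'\ge1$. Let $w\in\Omega$ change the sign of $\lambda_1$, and also that of $\lambda_2$ if $\dim V$ is even. Take $\Lambda\in\mathcal C$ with $\lambda_1-\nu_1=\frac12$. The two leading coordinates of $\Lambda+w\mu$ satisfy $\lambda_1-\frac12<\nu_1+\frac12$. Interlacing fails, so $F_{\Lambda+w\mu}$ has no nonzero $\mathfrak h$-fixed vector. Thus $c_{w\mu}(\Lambda)=0$.

By (4.3), $\beta$ vanishes at all these points $w^{-1}\Lambda$. They are Zariski dense in the hyperplane $\lambda_1+\nu_1+\frac12=0$. Since $\beta$ is $S_n\times S_{n'}$-invariant, $b$ divides $\beta$. The degree bound now gives (4.2).

**Step 3: conclusion.** Let $\Lambda$ and $\ell$ be as in the proposition. Choose $q\in A$ equal to $1$ to high order at $\Lambda+\mu$, and to $0$ to high order at all $\Lambda+\mu'$ not conjugate to $\Lambda+\mu$. Then $q$ acts on $\Pi\otimes E$ as the projection onto $\Pi^+$. By Lemma 3.1(2), the image of $q^\mu$ in $B/\mathfrak m_\Lambda B$ is the identity of the factor $B_\Lambda$.

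By Lemma 3.1(1), the map $A\to B_\Lambda$, $z\mapsto z^\mu$, is onto. Suppose $\ell^+\circ z=0$. Then (4.1) and (4.2) give
$$\partial\big(b\,(zz'q)^\mu\big)(\Lambda)=0\qquad\text{for all }z'\in A .$$
The pairing of Lemma 3.1(3) is nondegenerate on $B_\Lambda$, so $bz^\mu=0$ in $B_\Lambda$. Since $b(\Lambda)\ne0$, the element $b$ is a unit there. Hence $z^\mu=0$ in $B_\Lambda$.

So the map $z\mapsto\ell^+\circ z$ has rank at least $\dim B_\Lambda=k(\Lambda)$. ∎

## 5. Proposition 4.1 in arbitrary codimension

We use an algebraic form of the reduction to codimension one in [GGP, §15] and [JSZ]. The following lemma is a variant of Kostant's freeness theorem for Whittaker modules [Ko2].

Let $\mathfrak n_d\subset\mathfrak p_d\subset\mathfrak{gl}_d$ be the strictly upper triangular matrices and the matrices with zero last row.

**Lemma 5.1.** *Let $\vartheta$ be a character of $\mathfrak n_d$ that is nonzero on each $E_{i,i+1}$. Every infinitesimal character of $\mathfrak{gl}_d$ is that of a module $\tau$ with $\tau|_{\mathfrak p_d}\cong U(\mathfrak p_d)\otimes_{U(\mathfrak n_d)}\mathbb C_\vartheta$.*

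*Proof.* Let $Q$ and $Q'$ be the modules induced from $\vartheta$ to $\mathfrak{gl}_d$ and to $\mathfrak p_d$. Use the Kazhdan filtration, in which $E_{ij}$ has degree $i-j+1$. Then
$$\mathrm{gr}\,Q=\mathbb C[t_{ij}:i\ge j],\qquad \mathrm{gr}\,Q'=\mathbb C[t_{ij}:d>i\ge j].$$
The centre $Z(\mathfrak{gl}_d)$ has polynomial generators whose symbols $c_1,\dots,c_d$ are the coefficients of the characteristic polynomial of $(t_{ij})$. Here $t_{i,i+1}=\vartheta(E_{i,i+1})$, and $t_{ij}=0$ for $j>i+1$.

The symbol $c_a$ is homogeneous of degree $a$. It is a nonzero constant times $t_{d,d+1-a}$, plus a polynomial over $\mathrm{gr}\,Q'$ in last-row entries of smaller degree. So $\mathrm{gr}\,Q$ is the polynomial ring over $\mathrm{gr}\,Q'$ in $c_1,\dots,c_d$.

It follows that multiplication $Z(\mathfrak{gl}_d)\otimes Q'\to Q$ is an isomorphism. Take $\tau=Q/\mathfrak mQ$, where $\mathfrak m$ is the desired maximal ideal of the centre. ∎

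**The auxiliary pair.** Put $\widetilde V=V\perp\mathbb Cu_0'$, with $(u_0',u_0')=-(u_0,u_0)$. Objects attached to the codimension one pair $(\widetilde V,V)$ carry a tilde. Thus $\widetilde{\mathfrak g}=\mathfrak{so}(\widetilde V)\oplus\mathfrak{so}(V)$, and $\widetilde{\mathfrak h}$ is the diagonal $\mathfrak{so}(V)$.

Let $Y$ be the isotropic subspace with ordered basis $u_r,\dots,u_1,u_0+u_0'$. Its stabilizer $\mathfrak q\subset\mathfrak{so}(\widetilde V)$ has Levi quotient $\mathfrak{gl}(Y)\oplus\mathfrak{so}(W)$. Put
$$\mathfrak r=\mathfrak q\cap\mathfrak{so}(V)=\{T\in\mathfrak{so}(V):TX\subset X,\ Tu_0\in X\}.$$
The codimension of $\mathfrak r$ in $\mathfrak{so}(V)$ and that of $\mathfrak q$ in $\mathfrak{so}(\widetilde V)$ both equal $(r+1)\dim W+r(r+1)/2$. Hence $\mathfrak{so}(\widetilde V)=\mathfrak{so}(V)+\mathfrak q$.

The image of $\mathfrak r$ in $\mathfrak{gl}(Y)$ is $\mathfrak p_{r+1}$, and the preimage of $\mathfrak n_{r+1}$ in $\mathfrak r$ is $\mathfrak h$. The character $-d\xi$ is pulled back from a character $\vartheta$ as in Lemma 5.1. Take $\tau$ as in that lemma, with generator $v_\tau=1\otimes1$. Then $\tau|_{\mathfrak r}=U(\mathfrak r)\otimes_{U(\mathfrak h)}\mathbb C_{-d\xi}$.

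For a $\mathfrak g$-module $\Sigma$, define
$$I(\tau\otimes\Sigma)=U(\widetilde{\mathfrak g})\otimes_{U(\mathfrak q\oplus\mathfrak{so}(V))}(\tau\otimes\Sigma).$$
Here $\mathfrak q\oplus\mathfrak{so}(V)$ acts through its quotient $\mathfrak{gl}(Y)\oplus\mathfrak g$. By Poincaré–Birkhoff–Witt and the tensor identity,
$$I(\tau\otimes\Sigma)|_{\widetilde{\mathfrak h}}=U(\widetilde{\mathfrak h})\otimes_{U(\mathfrak r)}(\tau\otimes\Sigma)=U(\widetilde{\mathfrak h})\otimes_{U(\mathfrak h)}(\mathbb C_{-d\xi}\otimes\Sigma).$$
So restriction to $v_\tau\otimes\Sigma$ is an isomorphism
$$\mathrm{Hom}_{\widetilde{\mathfrak h}}(I(\tau\otimes\Sigma),\mathbb C)\cong\mathrm{Hom}_{\mathfrak h}(\Sigma,d\xi).\tag{5.1}$$
The same holds for $\tau'=\tau\otimes\mathbb C_{\mathrm{tr}/2}$, because the trace vanishes on $\mathfrak n_{r+1}$.

**Choice of $\tau$.** As coordinates for $\mathfrak{so}(\widetilde V)$, use the weights of $Y$ followed by the $e'_j$. The module $\widetilde\Pi=I(\tau\otimes\Pi)$ has infinitesimal character $\widetilde\Lambda=(\zeta,\nu;\lambda)$, where $\zeta\in\mathbb C^{r+1}$ can be prescribed. Choose the $\zeta_a$ linearly independent over $\mathbb Q$ modulo the rational span of $1$, the $\lambda_i$ and the $\nu_j$. Then
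$$\widetilde b(\widetilde\Lambda)=b(\Lambda)\prod_{a,i}(\zeta_a+\lambda_i+\tfrac12)\ne0,\qquad \widetilde k(\widetilde\Lambda)=k(\Lambda).$$

**Comparison of the translations.** The weight spaces of $\widetilde E$ whose $Y$-coordinates all equal $\frac12$ span a $(\mathfrak q\oplus\mathfrak{so}(V))$-submodule $\mathbb C_{\mathrm{tr}/2}\otimes E$. Let $\theta$ be the restriction of $\widetilde\theta$ to this submodule. It is $\mathfrak h$-invariant, and it does not depend on $\Pi$ or $\tau$.

By the tensor identity, $\widetilde\Pi\otimes\widetilde E$ contains $I(\tau'\otimes\Pi\otimes E)$. The quotient is filtered by induced modules coming from the other weights of $\widetilde E$. By Kostant's theorem, each of its generalized infinitesimal characters has some $\zeta_a-\frac12$ as a coordinate. By the choice of $\zeta$, none of them is conjugate to $\widetilde\Lambda+\widetilde\mu$.

Next, let $\mu'$ be a weight of $E$. Adjoining the coordinates $\zeta_a+\frac12$ to $\Lambda+\mu'$ gives a conjugate of $\widetilde\Lambda+\widetilde\mu$ exactly when $\Lambda+\mu'\in\Omega(\Lambda+\mu)$. Indeed, a conjugating element must fix the adjoined coordinates. Therefore
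$$\widetilde\Pi^+=I(\tau'\otimes\Pi^+).$$

Let $\widetilde\ell$ correspond to $\ell$ under (5.1). By the definition of $\theta$, the functional $\widetilde\ell^+$ corresponds to $\ell^+$.

An element $\widetilde z\in Z(\widetilde{\mathfrak g})$ acts on the subspace $\tau'\otimes\Pi^+$ through the Harish-Chandra homomorphism to $Z(\mathfrak{gl}(Y))\otimes Z(\mathfrak g)$. The first factor acts by scalars, so $\widetilde z$ acts there as some $z\in Z(\mathfrak g)$. Thus (5.1) embeds $\widetilde\ell^+\circ Z(\widetilde{\mathfrak g})$ in $\ell^+\circ Z(\mathfrak g)$. By §4, the former has dimension at least $k(\Lambda)$. This proves Proposition 4.1. ∎

The diagonal $\mathrm{GL}_1$ acts trivially on $E$, and $H$ is Zariski connected. So $\theta$ is invariant under $H(F)$. Consequently, if $\Pi$ is a group representation and $\ell\in\mathrm{Hom}_{H(F)}(\Pi,\xi)$, then $\ell^+\in\mathrm{Hom}_{H(F)}(\Pi^+,\xi)$.

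## 6. Proof of Theorem B

The coordinates of $\Lambda$ have nonnegative real parts. This has three consequences.

- **(a)** $b(\Lambda)\ne0$, and $b(-\Lambda-\mu)=\pm b(\Lambda)\neq0$.
- **(b)** $\Omega_{\Lambda+\mu}\subset\Omega_\mu$, since all coordinates of $\Lambda+\mu$ have positive real part.
- **(c)** If $\langle\Lambda+\mu,\alpha^\vee\rangle$ is a nonnegative integer, then so is $\langle\Lambda,\alpha^\vee\rangle$.

To see (c), note that the two numbers agree if $\langle\mu,\alpha^\vee\rangle=0$. If $\langle\mu,\alpha^\vee\rangle=1$, the second has nonnegative real part. If $\langle\mu,\alpha^\vee\rangle=-1$, the first has negative real part.

Put $T^+=\mathrm{pr}_{\Lambda+\mu}(\,\cdot\otimes E)$ and $T^-=\mathrm{pr}_\Lambda(\,\cdot\otimes E^\vee)$. These are exact functors between the representations with generalized infinitesimal characters $\Lambda$ and $\Lambda+\mu$. They are adjoint on both sides.

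Under condition (c), the Jantzen–Zuckerman translation principle says that every irreducible representation with infinitesimal character $\Lambda$ is $T^-$ of an irreducible one ([Zu], [ABV, Theorem 16.4]). This gives $\Pi_0$.

**The inequality $m(\Pi_0)\le m(\Pi)$.** Reverse the signs of all coordinates. This replaces $E$ by $E^\vee$ as a $\mathfrak g$-module, and the coordinates of $\Lambda+\mu$ by their negatives. By (a), Proposition 4.1 applies to $\Pi_0$. It gives an injection
$$\mathrm{Hom}_{H(F)}(\Pi_0,\xi)\hookrightarrow\mathrm{Hom}_{H(F)}(T^-\Pi_0,\xi).$$

**The inequality $m(\Pi)\le m(\Pi_0)$.** If $\Lambda$ is singular, $\Pi^+=T^+\Pi$ can be reducible. We must show that $\ell^+$ does not vanish on its subrepresentation $\Pi_0$.

Put $k=k(\Lambda)$. We first check that $T^-T^+\Pi$ has length $k$. Locally on a Cartan subgroup, the Weyl numerator of the character of $\Pi$ is a sum of terms with exponents in $\Omega\Lambda$. A translation functor multiplies by the character of the finite-dimensional representation, and then retains the exponents in the target orbit [Zu].

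Consider the term with exponent $\Lambda$; the others are treated by conjugation. By Lemma 3.1(2), $T^+$ multiplies it by the sum of the $k$ weights $\mu'\in\Omega_\Lambda\mu$. Now apply the same lemma to $\Lambda+\mu$ and $-\mu$. Together with (b), it shows that $T^-$ multiplies the term with exponent $\Lambda+\mu'$ by the single weight $-\mu'$. So the character of $T^-T^+\Pi$ is $k$ times that of $\Pi$.

By adjunction and Schur's lemma,
$$\dim\mathrm{End}_{G(F)}(\Pi^+)=\dim\mathrm{Hom}_{G(F)}(\Pi,T^-T^+\Pi)\le k .$$

Let $0\ne\ell\in\mathrm{Hom}_{H(F)}(\Pi,\xi)$. The algebra $Z(\mathfrak g)$ acts on $\Pi^+$ by $G(F)$-endomorphisms. By Proposition 4.1, the linear map $f\mapsto\ell^+\circ f$ on $\mathrm{End}_{G(F)}(\Pi^+)$ has rank at least $k$. It is therefore injective.

Since $T^-\Pi_0\cong\Pi$, the two adjunctions give nonzero maps
$$f_1:\Pi_0\to\Pi^+,\qquad f_2:\Pi^+\to\Pi_0 .$$
As $\Pi_0$ is irreducible, $f_1$ is injective, so $f_1f_2\ne0$. Hence $\ell^+\circ f_1f_2\ne0$, and in particular $\ell^+\circ f_1\neq0$. Thus $\ell\mapsto\ell^+\circ f_1$ embeds $\mathrm{Hom}_{H(F)}(\Pi,\xi)$ in $\mathrm{Hom}_{H(F)}(\Pi_0,\xi)$. ∎

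## 7. Proof of Theorem A

The even case follows from Theorem 2.1 by the square-root twist. Assume that we are in the odd case.

**Lemma 7.1.** *Let $\pi$ and $\pi_0$ be irreducible representations of a quasi-split group. If $\pi$ is generic and is a translate of $\pi_0$, then $\pi_0$ is generic.*

*Proof.* An irreducible representation is generic for some Whittaker datum exactly when its Gelfand–Kirillov dimension is the largest possible, namely the dimension of a maximal unipotent subgroup [Ko2, Vo1]. Tensoring with a finite-dimensional representation does not increase this dimension. ∎

**The complex case.** The packet consists of one generic representation $\Pi$. The representation $\Pi_0$ of Theorem B is even, and it is generic by Lemma 7.1. So $m(\Pi)=m(\Pi_0)=1$.

**The real case.** After twisting by $|\mathrm{Nm}|^{t}\boxtimes|\mathrm{Nm}|^{-t}$, we may assume that both similitude characters are $\mathrm{sgn}$. Choose coordinates for the infinitesimal character $\Lambda$ of $\phi$ as in Theorem B.

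*Step 1: translation of parameters.* We work on one factor of $G$. Put $\kappa=1$ for $V$ and $\kappa=-1$ for $W$.

By [ABV, Proposition 5.6], a parameter is a pair $(x,y)$. Here $x$ is a semisimple element of the dual Lie algebra, $y$ lies in the nonidentity component of the L-group, and
$$y^2=e^{2\pi ix},\qquad[x,\mathrm{Ad}(y)x]=0.$$
The homomorphism is $z\mapsto z^x\bar z^{\mathrm{Ad}(y)x}$ on $\mathbb C^\times$, and $j\mapsto e^{-\pi ix}y$.

Suppose $\phi_0=(x_0,y_0)$ has trivial similitude character, and no eigenvalue of $x_0$ on the standard representation has real part zero. Let $h$ act on each eigenspace of $x_0$ by $\pm\frac12$, with the sign of the real part of the eigenvalue. Define
$$\phi_0^\flat=(x_0-h,\ i^\kappa y_0).\tag{7.1}$$
The operator $h$ is a polynomial in $x_0$, and $e^{2\pi ih}=-1$. So $\phi_0^\flat$ is a parameter, with similitude character $\mathrm{sgn}$, and $S_{\phi_0}\subset S_{\phi_0^\flat}$.

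We use the following case of the compatibility of the Langlands correspondence with translation [ABV, Propositions 7.15 and 8.8, Theorem 16.4, Proposition 16.6].

> There is a parameter $\phi_0$ of $G$, with trivial similitude characters and infinitesimal character $\Lambda+\mu$, such that $\phi=\phi_0^\flat$. The induced map $\iota:A_{\phi_0}\to A_\phi$ is onto. For every $\eta$,
> $$\Pi(\phi,\eta)\cong T^-\,\Pi(\phi_0,\eta\circ\iota).\tag{7.2}$$

Here is the dictionary with [ABV]. The highest weight of the algebraic spin representation is the cocharacter $h+\kappa/2$ of the dual group. By condition (c) of §6, adding it to the infinitesimal character defines a translation datum. The associated map of geometric parameter spaces keeps $y$ fixed and subtracts this cocharacter. It is smooth and surjective, with connected fibres.

Take the open orbit above the orbit of $\phi$. Connectedness of the fibres makes the map of component groups onto. The cited results say that translation sends the representation attached to a pulled-back local system on this orbit to the representation attached to the original local system. Finally, twist by $|\cdot|^{-\kappa/2}$ to make the similitude character trivial. This produces both the normalization of $E$ and the factor $i^\kappa$ in (7.1).

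By Lemma 7.1, applied to a generic member of the packet of $\phi$, the parameter $\phi_0$ is generic.

*Step 2: $\chi_{\phi_0}=\chi_\phi\circ\iota$.* By (7.1), every $\phi_0$-stable subspace of $M$ or $L$ is also $\phi$-stable. Let $M'\subset M$ and $L'\subset L$ be nondegenerate $\phi_0$-stable subspaces. We show that $\varepsilon^*(M',L')$ is the same for the two actions.

Zero is not an eigenvalue of $x_0$, so neither $1$ nor $\mathrm{sgn}$ occurs in $\phi_0$. Hence, under $\phi_0$:

- $M'$ is an orthogonal sum of a hyperbolic part and representations $D_{a+1}$ with $a\ge0$ even.
- $L'$ is an orthogonal sum of a hyperbolic part and representations $D_{b+1}$ with $b\ge1$ odd.

The hyperbolic parts remain hyperbolic under $\phi$. On a summand $D_{c+1}$, the operator $x_0$ has eigenvalues $\pm(c+1)/2$, and $y_0$ exchanges the two eigenlines. By (7.1), this summand becomes $D_c$ under $\phi$. Lemma 2.2(3) gives
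$$\varepsilon^*(D_{a+1},D_{b+1})=\varepsilon^*(D_a,D_b).$$
Parts 1 and 2 of that lemma now show that $\varepsilon^*(M',L')$ is unchanged.

For involutions $(s,s')$ centralizing $\phi_0$, apply this to $(M^s,L)$ and $(M,L^{s'})$. This proves the identity.

*Step 3: conclusion.* The two representations in (7.2) are attached to the same pair $(V',W')$. If $V'\cong W'\perp W^\perp$, Theorem B gives
$$m(\Pi(\phi,\eta))=m(\Pi(\phi_0,\eta\circ\iota)).$$
Otherwise both sides are zero by convention.

By Theorem 2.1, the right side is $1$ if $\eta\circ\iota=\chi_{\phi_0}$, and $0$ otherwise. By Step 2 and the surjectivity of $\iota$, this condition is equivalent to $\eta=\chi_\phi$. ∎

## 8. Proof of Corollary C

For tempered representations the integral converges absolutely, by the bounds in terms of Harish-Chandra's $\Xi$-function used in [Em, §3.2]. The same bounds make it continuous on smooth vectors. It is $H(\mathbb R)$-invariant in each variable. So $\alpha_\Pi\ne0$ implies $m(\Pi)\ne0$. By Theorem A, it remains to prove the converse.

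For tempered representations of special orthogonal groups, the converse is a theorem of Luo [Lu, §3]. This settles the even case.

In the odd case, twist so that the similitude characters are $\mathrm{sgn}$. Each component of $\phi$ is then a sum of representations $D_c$ with $c>0$. By (7.1), the corresponding component of $\phi_0$ is the sum of the $D_{c+1}$. So the representation $\Pi_0$ given by (7.2) is tempered.

Suppose $m(\Pi)\ne0$. By Theorem B and Luo's theorem, there is $v\in\Pi_0$ such that $\ell=\alpha_{\Pi_0}(v,\cdot\,)$ is a nonzero invariant functional on $\Pi_0^\vee$.

The representation $\Pi_0^\vee$ has infinitesimal character $-\Lambda-\mu$, and $b(-\Lambda-\mu)\ne0$. Proposition 4.1 shows that $\ell^+$ is nonzero on
$$\mathrm{pr}_{-\Lambda}(\Pi_0^\vee\otimes E)=\Pi^\vee .$$
View $\theta$ as an $H(\mathbb R)$-fixed vector of $E^\vee$. For $v^\vee\in\Pi^\vee$ and $h\in H(\mathbb R)$,
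$$\langle h\,\mathrm{pr}_\Lambda(v\otimes\theta),v^\vee\rangle=\langle hv\otimes\theta,v^\vee\rangle=\langle hv,(1\otimes\theta)v^\vee\rangle .$$
Integrating over $h$ gives $\alpha_\Pi(\mathrm{pr}_\Lambda(v\otimes\theta),v^\vee)=\ell^+(v^\vee)$. This is nonzero for some $v^\vee$. ∎
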